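# Discrete confocal quadrics from their corners: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko, Schief, Suris and Techter constructed discrete confocal coordinates as separable solutions of the discrete Euler–Poisson–Darboux system. They showed that these are Koenigs nets and that, up to a common factor, exactly one scaling makes them orthogonal. We give a short proof that reads the theorem off the boundary of the domain. In particular, $N-1$ right angles at one corner fix the scaling and imply all the other right angles. We also give a short, self-contained proof of their theorem on incircular nets, using neither the Graves–Chasles theorem nor those of Desargues and Menelaus.

## 1. The main theorem

Fix $N\ge2$ and integers $\alpha_1>\dots>\alpha_N$. Let $\mathcal U$ and $\mathcal U^*$ be the sets of points of $\mathbb Z^N$ and of $(\mathbb Z+\frac12)^N$ in the box
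$$-\alpha_1\le n_1\le-\alpha_2\le n_2\le\dots\le-\alpha_N\le n_N .$$
Let $W_k$ be the union of the walls $n_k=-\alpha_k$ and, for $k\ge2$, $n_{k-1}=-\alpha_k$. Write $x_{(i)}(n)=x(n+e_i)$ and $\Delta_ix=x_{(i)}-x$.

The *discrete Euler–Poisson–Darboux system* with parameter $\frac12$ and shifts $\epsilon_i\in\mathbb R$ is
$$2d\,\Delta_i\Delta_jx=\Delta_jx-\Delta_ix,\qquad d=n_i+\epsilon_i-n_j-\epsilon_j,\quad i\ne j. \tag{E}$$

We use the following notions from [1].

- A function is *separable* if it is a product of functions of the single variables $n_i$.
- A two-dimensional net is *Koenigs*, with vertex function $\nu$, if the diagonals of each quadrilateral meet and cut each other in the ratios $\nu:\nu_{(ij)}$ and $\nu_{(i)}:\nu_{(j)}$.
- Two points are *adjacent* if all their coordinates differ by $\pm\frac12$. An edge of $\mathcal U$ and an edge of $\mathcal U^*$ are *dual* if both ends of one are adjacent to both ends of the other.
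- A net $x:\mathcal U\cup\mathcal U^*\to\mathbb R^N$ with planar quadrilaterals is *orthogonal* if dual edges have orthogonal images. Equivalently, each edge is orthogonal to its dual facet.

Put
$$a_k=\alpha_k+\tfrac k2,\qquad u_i=n_i-\tfrac i2,\qquad g(t)=\frac{\Gamma(t+\frac12)}{\Gamma(t)},\quad g(0)=0 .$$
Then $a_1>\dots>a_N$. For constants $D_k>0$ define
$$x_k(n)=D_k\prod_{i=1}^N\rho_{ik}(n_i),\qquad
\rho_{ik}(n_i)=\begin{cases}g(u_i+a_k),& i\ge k,\\ g(\frac12-u_i-a_k),& i<k.\end{cases} \tag{1}$$

**Theorem 1.**

**(a)** Let $x_1,\dots,x_N$ be separable functions on $\mathcal U$, with $x_k$ zero on $W_k$ and positive elsewhere. They solve (E) if and only if $\epsilon_i-\epsilon_j=\frac{j-i}2$ for all $i,j$ and they have the form (1).

**(b)** With these shifts, the net $x=(x_1,\dots,x_N)$ given by (1) solves (E) on both $\mathcal U$ and $\mathcal U^*$. All its two-dimensional subnets are Koenigs nets.

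**(c)** The following are equivalent.

1. The net $x$ is orthogonal.
2. The image of the edge $[m^\circ,m^\circ+e_N]$ is orthogonal to the images of the edges $[n^\circ,n^\circ+e_k]$, $k<N$, where
$$m^\circ=(\tfrac12-\alpha_1,\dots,\tfrac12-\alpha_N),\qquad n^\circ=(-\alpha_1,\dots,-\alpha_{N-1},1-\alpha_N).$$
3. The number $c_k=D_k^2\prod_{l\ne k}|a_k-a_l|$ does not depend on $k$.

### Previous proofs

Apart from condition 2, this is the main result of [1] (Propositions 5.1, 6.2 and 6.3, summarized after Definition 6.3). The system (E) and its separable solutions are due to Konopelchenko and Schief [3].

For (a), the proof in [1] classifies the separable solutions with a free separation constant, selects the solutions on half-lines, and then fits the constants to the boundary conditions. For (c), it reduces to the smooth case. There it expands a scalar product in elementary symmetric polynomials, uses their linear independence on the domain, and solves a Vandermonde system by determinants.

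The sequel [2] treats general parametrizations. It rewrites orthogonality as the vanishing of mixed differences, classifies separable orthogonal nets on $(\frac12\mathbb Z)^N$ through a chain of lemmas, and describes them by polarity in smooth confocal quadrics. I know of no earlier proof of Theorem 1 simpler than the one in [1].

### What is new

- In (a), a single square at a corner gives each shift, and the wall gives the recurrence. No preliminary classification or separation constant is needed, and we never divide by a difference of an unknown function.
- In (c), each corner right angle is the two-term equation $c_k=c_N$, and every orthogonality condition is a linear combination of these. This proves both directions at once and gives the new criterion 2. It needs no smooth theory, symmetric polynomials or determinants. It also needs no linear independence on the lattice, a point that would require care when $\alpha_k-\alpha_{k+1}=1$.

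The product identity (2) and the function $\nu$ below are taken from [1] and are verified here. The interpolation basis is Lagrange's. Section 3 treats the remaining theorem of [1], which is independent of Theorem 1.

## 2. Proof of Theorem 1

In the variables $u_i$ the box is $-a_i\le u_i\le\frac12-a_{i+1}$, with no upper bound for $i=N$. So the arguments of $g$ in (1) are nonnegative, and $x_k$ vanishes exactly on $W_k$.

Write $\rho=\rho_{ik}$ and $s=u_i+a_k$. Since $g(t)g(t+\frac12)=t$,
$$\rho(n_i)\,\rho(n_i+\tfrac12)=\pm s,\qquad\text{with the minus sign exactly when } i<k. \tag{2}$$
Grouping the product $\rho(n_i)\rho(n_i+\frac12)\rho(n_i+1)$ in two ways gives
$$s\,\rho(n_i+1)=(s+\tfrac12)\,\rho(n_i),\qquad\text{that is,}\qquad T_i\rho=0,\quad T_i:=2(u_i+a_k)\Delta_i-1 . \tag{3}$$

We use (E) in two forms. Expanded, it reads
$$2d\,(x+x_{(ij)})=(2d-1)\,x_{(i)}+(2d+1)\,x_{(j)} . \tag{4}$$
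When $d=u_i-u_j$, it also reads
$$\Delta_jT_i\,x=\Delta_iT_j\,x . \tag{5}$$

### Existence and the Koenigs property

By (3), both sides of (5) vanish for the function $x_k$ in (1), on either lattice. So (1) solves (E).

For $i>j$ put $\nu=g\big(\frac{2d+1}4\big)$. Then $\nu_{(ij)}=\nu$, and $t\,g(t+1)=(t+\frac12)g(t)$ gives
$$\nu_{(i)}:\nu_{(j)}=(2d+1):(2d-1).$$
At the base point of a square in the box we have $d\ge\frac12$. Equation (4), divided by $4d$, says that the diagonals meet in the required ratios. This proves (b) and the "if" part of (a).

The function $\nu$ is positive except at the umbilic vertices $n_{i-1}=n_i=-\alpha_i$ for $j=i-1$. There it vanishes, as does the function in [1, §5], and the adjoining quadrilateral degenerates to a triangle.

### Uniqueness

Let the $x_k$ be solutions as in (a). For $k\ge2$, apply (4) with $(i,j)=(k,k-1)$ at a point with $n_k=-\alpha_k$ and $n_{k-1}=-\alpha_k-1$. Of the four vertices of this square, only $n+e_k$ lies outside $W_k$. Hence $2d-1=0$, that is, $\epsilon_k-\epsilon_{k-1}=-\frac12$. So the shifts are as claimed, and (5) holds.

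Now fix any $k$, write $x_k=\prod_i y_i(n_i)$, and let $j\neq k$. On the wall $n_k=-\alpha_k$ both $x_k$ and $u_k+a_k$ vanish, so $T_kx_k=T_jx_k=0$ there. By (5), $T_jx_k=0$ on the next layer $n_k=1-\alpha_k$. Since $y_k$ is nonzero on that layer, $T_jy_j=0$.

In particular $y_j$ is not constant. Equation (5) now reduces to $(\Delta_jy_j)(T_ky_k)=0$, so $T_ky_k=0$ as well.

Thus each $y_i$ has the same zeros as $\rho_{ik}$ and satisfies (3), which fixes the ratio of consecutive nonzero values. So $y_i$ is a multiple of $\rho_{ik}$. This proves (a).

### Orthogonality

Let $P(t)=\prod_l(t-a_l)$, and define a linear functional on polynomials by
$$\Lambda(p)=\sum_{k=1}^N c_k\,\frac{p(a_k)}{P'(a_k)} .$$
For adjacent points $n,m$ put $v_l=\min(n_l,m_l)-\frac l2$. Since $c_k/P'(a_k)=(-1)^{k-1}D_k^2$, identity (2) gives
$$x_k(n)\,x_k(m)=\frac{c_k}{P'(a_k)}\prod_l(a_k+v_l),\qquad\text{so}\qquad
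\langle x(n),x(m)\rangle=\Lambda\Big(\prod_l(t+v_l)\Big). \tag{6}$$

Let $[n,n+e_i]$ and $[m,m+e_j]$ be dual edges. Then $i\neq j$. Moving along the first raises $v_i$ by $\frac12$, and moving along the second raises $v_j$ by $\frac12$. Hence
$$4\,\langle\Delta_ix(n),\Delta_jx(m)\rangle=\Lambda\Big(\prod_{l\ne i,j}(t+v_l)\Big). \tag{7}$$

The pairs of edges in condition 2 are dual, so 1 implies 2. For these pairs $v_l=-a_l$ for all $l<N$, and the polynomial in (7) is
$$p_k=\frac{P(t)}{(t-a_k)(t-a_N)},\qquad\text{with}\qquad \Lambda(p_k)=\frac{c_k-c_N}{a_k-a_N}.$$
So 2 is equivalent to 3.

Finally, up to nonzero factors, $p_1,\dots,p_{N-1}$ are the Lagrange basis for the nodes $a_1,\dots,a_{N-1}$. They therefore span the polynomials of degree at most $N-2$. If $\Lambda$ vanishes on them, then (7) vanishes for every pair of dual edges. So 2 implies 1. ∎

### The further identities of [1]

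The formulas of [1, §6.4] follow at once. Normalize $c_k=1$. Then $\Lambda$ vanishes on $P$ and in degrees at most $N-2$, while $\Lambda(P/(t-a_N))=1$. So in degrees less than $N$, the functional $\Lambda$ is the coefficient of $t^{N-1}$.

Put $p=\prod_l(t+v_l)$ and $h=p/(t+v_i)$. Applying $\Lambda$ to $h$ and to $p-P$ gives the discrete quadric and sphere equations
$$\sum_k\frac{x_k(n)x_k(m)}{a_k+v_i}=1,\qquad \langle x(n),x(m)\rangle=\sum_l(v_l+a_l),$$
the first wherever its denominators are nonzero.

If $m_i=n_i+\frac12$ and $b=v_i+\frac12$, then (2), (3) and the partial fraction expansion of $h/P$ at $t=-b$ give the isothermic factorization
$$4\,\langle\Delta_ix(n),\Delta_ix(m)\rangle=\sum_k\frac{h(a_k)}{(a_k+b)P'(a_k)}=\frac{\prod_{l\ne i}(b-v_l)}{\prod_l(b+a_l)} .$$

## 3. Incircular nets

An *incircular net* is a map $(i,j)\mapsto f_{ij}\in\mathbb R^2$ with two properties. The points with fixed $i$, and those with fixed $j$, lie in order on a line. Every cell $(f_{ij},f_{i+1,j},f_{i+1,j+1},f_{i,j+1})$ is a convex quadrilateral with an incircle, whose centre and radius we call $\omega_{ij}$ and $r_{ij}$.

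Joining the centres of diagonally neighbouring cells gives two nets, $\eta$ for $i+j$ even and $\tilde\eta$ for $i+j$ odd. The edges $\omega_{i-1,j-1}\omega_{ij}$ and $\omega_{i-1,j}\omega_{i,j-1}$ are called dual. As in [4], the indices range over a rectangle, which may be infinite. We assume at least $2\times2$ cells, since otherwise $\eta$ and $\tilde\eta$ have no edges.

**Theorem 2** ([1, Theorem A.1]).

1. The edges of $\eta$ and $\tilde\eta$ touch conics of one confocal family at the points $f_{ij}$. The conic for $\omega_{i-1,j-1}\omega_{ij}$ depends only on $i-j$, and the conic for its dual only on $i+j$.
2. The diagonals of each face of one net meet at the corresponding vertex of the other.
3. In both nets, opposite angles sum to $\pi$ in every face and at every interior vertex.
4. Dual edges intersect orthogonally.
5. Both nets are Koenigs nets, with positive $\nu$.

As in [4], conics may be degenerate. They are so for the square grid.

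**Previous proofs.** In [1], statements 1 and 3 are quoted from Akopyan and Bobenko [4], who credit Böhm with introducing these nets. The proof of statement 1 in [4] uses lemmas on dual pencils, the equal angle lemma, the optical property of conics, the Graves–Chasles theorem and a $3\times3$ incidence theorem. An approach through billiards is in [7]. Statement 5 is proved in [1] from a multi-ratio criterion, a comparison of areas, and the Menelaus condition for a Desargues configuration.

**What is new.** For statement 5 we keep only the comparison of areas and construct $\nu$ from it directly. For statement 1 we use Blaschke's model of oriented lines. This model, with its pencils of ruled quadrics, was applied to checkerboard incircular nets in [5, 6], and I take the idea from there. Here a mirror symmetry and a dimension count produce the conic, and the tangency is read off by polarization. The only fact needed about quadrics is:

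> $(*)$ A quadric containing three points of a line contains the line.

The arguments for statements 2–4 are the expected elementary ones and are included for completeness.

### Proof of statements 2–5

Let $L_i$ and $M_j$ be the signed distance functions of the lines of the net, positive on the side of increasing $i$ and $j$ respectively. The incircle condition says
$$L_i=-L_{i+1}=M_j=-M_{j+1}=r_{ij}\qquad\text{at }\omega_{ij}. \tag{8}$$

*Statement 4.* By (8), the edge $\omega_{i-1,j-1}\omega_{ij}$ lies on the line $L_i-M_j=0$, and its dual lies on $L_i+M_j=0$. These are the two perpendicular angle bisectors at $f_{ij}$. Both edges contain $f_{ij}$, because $L_i$ changes sign along each.

*Statement 2.* By (8), the centres in column $i$ lie on the line $L_i+L_{i+1}=0$, and those in row $j$ lie on $M_j+M_{j+1}=0$. The segment joining the centres of two cells with a common side crosses that side, since its ends project to the two points of contact. So $\omega_{ij}$ is interior to both diagonals of the face formed by its four neighbours.

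*Statement 3.* Suppose a cell has angles $\varphi,\psi$ at the ends of one side. This side subtends the angle $\pi-\frac{\varphi+\psi}2$ at the centre $c$ of the cell, and the angle $\frac{\varphi+\psi}2$ at the centre of the neighbouring cell. Over the four sides, the former are the angles at the vertex $c$, and the latter are the angles of the face around $c$. The angles of the cell sum to $2\pi$, so in both cases opposite angles sum to $\pi$.

*Statement 5.* Let $e$ be an edge through the net point $f$, and let $c$ be an end of the dual edge. Let $r_c$ be the inradius of the cell of $c$, and let $\theta$ be its angle at $f$. The two choices of $c$ give vertical angles, so
$$w(e)=\frac{|e|}{2\sin(\theta/2)}$$
depends only on $e$. By statement 4, the triangle with base $e$ and apex $c$ has height $|cf|=r_c/\sin(\theta/2)$. Its area is therefore $r_c\,w(e)$.

In a face $z_1z_2z_3z_4$ whose diagonals meet at $c$, comparing areas gives
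$$\frac{|z_1c|}{|cz_3|}=\frac{w(z_1z_2)}{w(z_2z_3)}=\frac{w(z_1z_4)}{w(z_4z_3)} .$$
Set $\nu=1$ at one vertex of the net, and extend it along edges by the rule $\nu(z)\nu(z')=w(zz')$. The second equality says that this rule is consistent around every face. The net is simply connected, so $\nu$ is well defined and positive. The first equality now reads $|z_1c|:|cz_3|=\nu(z_1):\nu(z_3)$, and the same holds for the other diagonal. This is the Koenigs property.

### Proof of statement 1

Let $V$ be the three-dimensional space of affine functions on the plane. We describe conics by their tangential equations. A conic is then a nonzero quadratic form $q$ on $V$, and its confocal family is
$$q_\lambda(K)=q(K)+\lambda|\nabla K|^2 .$$
For example, $x^2/a+y^2/b=1$ corresponds to $q(k_1x+k_2y+k_0)=ak_1^2+bk_2^2-k_0^2$. A line $K=0$ through a point $f$ touches the conic at $f$ when the polar form satisfies $q(K,K')=0$ for all $K'$ vanishing at $f$.

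We work in the projective space $\mathbb P(V\oplus\mathbb R)$. The *marked points* are $L_i^\pm=(L_i,\pm1)$ and $M_j^\pm=(M_j,\pm1)$. The form
$$E(K,t)=|\nabla K|^2-t^2$$
vanishes at all of them. The forms $q+\lambda E$, with $q$ any quadratic form on $V$, make up a seven-dimensional space. Each is invariant under the *mirror* $t\mapsto-t$.

By (8), the four points
$$L_i^+,\quad L_{i+1}^-,\quad M_j^+,\quad M_{j+1}^- \tag{9}$$
lie in the plane $K(\omega_{ij})=r_{ij}\,t$. No three are collinear, because no three sides of a cell belong to one pencil of lines. So they form a complete quadrangle, and any two opposite sides meet at a point other than these four. This applies in particular to the sides $A_i=L_i^+L_{i+1}^-$ and $B_j=M_j^+M_{j+1}^-$.

**Step 1: some $q\ne0$ vanishes on all $L_i$ and $M_j$.**

If neither the $L_i$ nor the $M_j$ span $V$, take the product of two nonzero linear forms, one vanishing on each family. Otherwise, after relabelling, $L_0,L_1,L_2$ are independent and rows $0,1$ exist.

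Then $A_0$ and $A_1$ span the whole space, so they are skew. The lines $B_0$ and $B_1$ are skew too. If they were not, they would span the plane $\mathbb P(\operatorname{span}(M_0,M_1)\oplus\mathbb R)$, which does not contain $L_1^\pm$. Each of $A_0,A_1$ would meet both lines without lying in their plane, so both would pass through $B_0\cap B_1$.

Now require the quadric $q+\lambda E=0$ to contain $A_0$, $A_1$ and $B_0$. By $(*)$, this takes six linear conditions:

- three for $A_0$;
- two more for $A_1$, since $L_1^+$ is the mirror image of a point of $A_0$;
- one more for $B_0$, since it meets $A_0$ and $A_1$.

So there is a nonzero solution. It has $q\ne0$, because $E$ does not vanish at the point $(L_0+L_1,0)$ of $A_0$.

If this quadric contains $B_j$, it contains three distinct points of $B_{j\pm1}$: a marked point, by mirror symmetry, and the intersections with $A_0$ and $A_1$. By $(*)$ and induction it contains every $B_j$. The same argument with $B_0,B_1$ shows that it contains every $A_i$. Evaluating at the marked points gives $q(L_i)=q(M_j)=0$.

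**Step 2: tangency.**

Fix this $q$. Every quadric $q+\lambda E=0$ contains all the marked points. Exactly one of these quadrics contains the line $L_i^+M_j^\pm$, because
$$E(L_i^+,M_j^\pm)=\langle\nabla L_i,\nabla M_j\rangle\mp1\ne0 .$$
Call its parameter $\lambda^\pm_{ij}$. The line contains the point $(L_i\mp M_j,0)$. Polarizing this point against $L_i^+$ and $M_j^\pm$ gives
$$q_\lambda(L_i\mp M_j,\,L_i)=q_\lambda(L_i\mp M_j,\,M_j)=0\qquad\text{for }\lambda=\lambda_{ij}^\pm .$$
Since $L_i$ and $M_j$ span the functions vanishing at $f_{ij}$, the edge on the line $L_i\mp M_j=0$ touches the conic $q_\lambda$ at $f_{ij}$.

By $(*)$, a quadric through the four points (9) that contains one side of the quadrangle also contains the opposite side. Apply this to the sides $L_i^+M_j^+$ and $L_i^+M_{j+1}^-$, and then apply the mirror. The result is
$$\lambda^+_{ij}=\lambda^+_{i+1,j+1},\qquad \lambda^-_{i,j+1}=\lambda^-_{i+1,j}.$$
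So $\lambda^+_{ij}$ depends only on $i-j$, and $\lambda^-_{ij}$ only on $i+j$. ∎
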